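\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\up}{\mathit{up}}
\newcommand{\lure}{\mathit{lure}}

\title{Private Signaling in Bayesian Ad Auctions Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ad platform observes a state of nature that affects the bidders' valuations, and it may tell each bidder something different about it. Such \emph{private} signals break truthfulness, so a signaling scheme is evaluated at its worst equilibrium in undominated strategies. In second-price auctions, efficient algorithms are known for private signals with \emph{known valuations} and for public signals with \emph{random valuations}. We prove that the problem with private signals and random valuations is \emph{undecidable}. There is a constant $c_0>0$ such that, for every $\varepsilon>0$, no algorithm distinguishes auctions with optimal revenue at least $c_0$ from those with optimal revenue at most $\varepsilon$. This holds with one slot, two bidders with \emph{independent} valuations, a fixed number of states, and a fixed number of possible valuations. As a consequence, no algorithm achieves any constant approximation ratio, whatever its running time, and the number of signals that such a ratio requires has no computable bound.
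\end{abstract}

\section{Introduction}

An advertising platform knows more about a user than the advertisers do. What it discloses changes their bids, which makes disclosure a tool for raising revenue. The usual model is \emph{Bayesian persuasion} \citep{KG}: the platform commits to a randomized rule that turns its information into signals.

Most algorithmic work assumes that all the bidders see the same signal. Bidding one's expected valuation then remains a dominant strategy in a VCG auction. For such \emph{public} schemes, \citet{BCMRG} give additive approximation schemes whenever the number of slots or of states is fixed, even if the platform only has a prior over the valuations.

A platform can also address each advertiser separately, and this can be arbitrarily more profitable \citep{BBX}. With \emph{private} signals, winning is informative and there may be many equilibria. \citet{BBX} therefore judge a scheme by its worst equilibrium. When the platform knows the valuations, they extract almost all the surplus of a second-price auction in polynomial time. Their analysis does not cover bidders who hold private information of their own. We ask whether good private schemes can be computed in that case.

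\subsection{Original Contributions}

We show that they cannot. Telling whether the optimal revenue is at least an absolute constant or is arbitrarily close to zero is undecidable (Theorem~\ref{thm:main}). The instances are second-price auctions with two independent bidders, $11{,}011$ states, and at most $214$ possible valuation vectors per bidder. Only the rational numbers in their description vary. Public signaling is trivial on the same instances: with two bidders the revenue is concave in the posterior, so it is optimal to reveal nothing.

It follows that no constant approximation is computable, and that approximately optimal schemes need uncomputably many signals (Corollary~\ref{cor:approx}). In particular, no revelation principle can reduce the problem to a computable finite set of signals. The undecidability extends to any number of slots (Corollary~\ref{cor:slots}).

The proof is a reduction from the emptiness problem for probabilistic automata. We store a vector of real numbers in the bids of different types of the same bidder. Each level of the bidders' beliefs about each other applies a matrix to this vector. If the automaton accepts a word, a chain of signals that spells the word forces a high bid in every equilibrium. The main difficulty is the converse, since the platform may use arbitrary schemes and could accumulate tiny errors along a very long chain. We handle it with a convex cone that best responses preserve exactly, under every scheme.\footnote{The Supplementary Material contains complete proofs.}

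Our results concern the worst equilibrium, real-valued bids, finitely many signals, and ties broken in a fixed order. We make no claim about a platform that can choose the equilibrium.

\subsection{Related Works}

\citet{EFGPT} and \citet{MS} compute optimal public schemes for second-price auctions with known valuations. With random valuations the problem is $\mathsf{NP}$-hard \citep{EFGPT}, has an additive PTAS \citep{CCDEHT}, and is solvable in polynomial time for a fixed number of states \citep{Xu}. \citet{BCMRG} treat several slots. They rule out a PTAS in general and recover one by fixing a parameter. Our result holds with all of their parameters fixed at once.

\citet{BBX} introduce the private signaling problem that we study. From them we borrow the idea of steering an otherwise indifferent bidder with a rare event. \citet{LTWZ} extract the full surplus with independent signals, in some equilibrium, when the seller controls all the bidders' information.

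In finite games, a designer who chooses the equilibrium optimizes over Bayes correlated equilibria, which is a linear program \citep{BM}. Adversarial selection is studied by \citet{MPT}, and \citet{MOT} characterize it for binary-action supermodular games. Forcing an action along a chain of beliefs goes back to \citet{Rub}. Our bad equilibria are found in a set of strategies that contains a best response to each of its mixtures, as in \citet{Voo}. Emptiness of probabilistic automata was shown undecidable by \citet{NH}, and \citet{MHC} apply it to planning problems.

\section{Preliminaries}

A \emph{Bayesian ad auction} has $n$ bidders, $m<n$ slots sold by the VCG mechanism, and a set $\Theta$ of $d$ states with prior $\mu$. Bidder $i$ has a valuation vector $v_i\in[0,1]^\Theta$, called their \emph{type}. In the \emph{random valuations} (RV) setting, the types are drawn independently of the state from a commonly known distribution. We take this distribution to have finite support and to be given explicitly. Each bidder observes their own type, while the mechanism observes only the state. Bids lie in $[0,1]$, and ties are broken in a fixed order.

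Except in Corollary~\ref{cor:slots}, there are two bidders and one slot, with click through rate $1$. Bidder $1$ wins if $b_1\ge b_2$, bidder $2$ wins otherwise, and the revenue is $\min\{b_1,b_2\}$.

A \emph{private signaling scheme} $\phi$ maps each state to a distribution over a finite set of signal profiles. The bidders know $\phi$, and each sees only their own signal. We discard signals of probability zero. A strategy maps a type and a signal to a distribution over bids.

\paragraph{Equilibria.}
If dominated bids are allowed, every scheme has an equilibrium with zero revenue, in which bidder $1$ bids $1$ and bidder $2$ bids $0$. We therefore exclude them. A bid of type $v$ at signal $x$ is \emph{admissible} if it lies in
\begin{equation}\label{eq:interval}
\Big[\min_{x'}\E[v(\theta)\mid x,x'],\ \max_{x'}\E[v(\theta)\mid x,x']\Big],
\end{equation}
where $x'$ ranges over the signals of the other bidders that occur together with $x$. An \emph{equilibrium} is a Bayes-Nash equilibrium with admissible bids. Under a public scheme the interval is a point, and this is truthful bidding. The \emph{grid} of $\phi$ is the finite set of all the numbers $v(\theta)$ and all the endpoints of the intervals~\eqref{eq:interval}.

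\begin{lemma}\label{lem:grid}
A bid is admissible if and only if it is not weakly dominated. If the opponent bids on the grid, then every type, at every signal, has a best response that is admissible and on the grid. Hence every scheme has an equilibrium supported on its grid.
\end{lemma}

\paragraph{Computational Problems.}
We let $\textsc{Rev}(\phi)$ be the infimum of the expected revenue over the equilibria of $\phi$, and $OPT:=\sup_\phi\textsc{Rev}(\phi)$. The task is to approximate $OPT$, or to find a scheme whose revenue approximates it.

We reduce from the following problem. An \emph{automaton} consists of four doubly stochastic matrices $P_1,\dots,P_4\in\mathbb{Q}^{7\times7}$ and a rational probability row vector $\iota$. Let $f:=(1,0,\dots,0)^\top$. The automaton \emph{accepts} the word $k_1\dots k_r$ if $\iota P_{k_1}\cdots P_{k_r}f>1/7$. It is undecidable whether a given automaton accepts some word \citep[Theorem~1(a)]{Rote}. We consider only automata that reject the empty word, for which the problem clearly remains undecidable.

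\section{A General Undecidability Result}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c_0>0$ with the following property. Given an automaton and a rational $\varepsilon\in(0,\frac12]$, one can compute an RV instance with one slot, two bidders with independent types, $11{,}011$ states, and at most $214$ types per bidder, such that:
\begin{itemize}
\item[(i)] if the automaton accepts some word, then $OPT\ge c_0$;
\item[(ii)] otherwise, $OPT\le\varepsilon$.
\end{itemize}
\end{theorem}

The constant $c_0$ is very small, but it does not depend on $\varepsilon$. The ratio between the two cases is thus arbitrarily large.

\begin{corollary}\label{cor:approx}
Fix $r\in(0,1)$. On the instances of Theorem~\ref{thm:main}, no algorithm computes a number in $[r\,OPT,OPT]$ or a scheme with $\textsc{Rev}(\phi)\ge r\,OPT$. Moreover, no computable function of the instance bounds the number of signals that such a scheme needs. The same holds with $OPT-c_0/2$ in place of $r\,OPT$.
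\end{corollary}

\begin{corollary}\label{cor:slots}
For all $n>m\ge1$ and $\varepsilon\in(0,c_0)$, it is undecidable whether $OPT\ge mc_0$ or $OPT\le m\varepsilon$ in auctions with $n$ independent bidders and $m$ slots of click through rate $1$.
\end{corollary}

Section~\ref{sec:construction} describes the instance, and Section~\ref{sec:analysis} analyzes it.

\section{RV Setting: Encoding an Automaton}\label{sec:construction}

We first make the automaton homogeneous. Let $\one$ be the all-ones column vector, and define
\[
\pi:=f-\tfrac17\one,\qquad \hat\iota:=\tfrac12\iota+\tfrac1{14}\one^\top,\qquad P_5:=\one\hat\iota .
\]
By double stochasticity, a word is accepted if and only if $\hat\iota P_{k_1}\cdots P_{k_r}\pi>0$. Let $\mathcal H$ consist of $\frac17\one^\top$ and all the vectors $\hat\iota P_{k_1}\cdots P_{k_r}$ with $r\ge0$ and $k_1,\dots,k_r\le4$. These are probability vectors with entries at least $\frac1{14}$, and $\mathcal H$ is closed under right multiplication by $P_1,\dots,P_5$. Thus
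\[
\K:=\{y\in\mathbb{R}^7\mid hy\le0\text{ for all }h\in\mathcal H\}
\]
is a downward closed convex cone, and $P_k\K\subseteq\K$ for $k=1,\dots,5$. It contains $\pi$ if and only if no word is accepted.

\subsection{Scores and Positions}

Let $p:=\varepsilon/3$ and $\Delta:=p/N$, for a constant $N$ fixed in Section~\ref{sec:amplifier}. A real number $a$ stands for the amount of money $p+\Delta a$ for bidder $1$, and $p-\Delta a$ for bidder $2$. In these coordinates, we call a bid a \emph{position}, and the valuation of type $t$ its \emph{score} $\sigma_t(\theta)$. Each type $t$ has a \emph{weight} $w_t$. The two bidders draw their types independently, with probabilities proportional to the weights.

Positions $a$ and $a'$ of the two bidders \emph{meet} if $a+a'\ge0$, that is, if bidder $1$ wins. Bidder $1$'s utility is $\Delta(\sigma+a')\one\{a+a'\ge0\}$, where $a'$ is the opponent's position. Bidder $2$'s utility is the same expression minus $\Delta(\sigma+a')$, a term that does not depend on their own bid. For a type $t$ at a signal $x$ and an interval $I$, define
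\begin{equation}\label{eq:gain}
U_t(I):=\E\Big[\sum_{t'}w_{t'}\,\big(\sigma_t(\theta)+a_{t'}\big)\,\one\{-a_{t'}\in I\}\ \Big|\ x\Big],
\end{equation}
where $t'$ ranges over the opponent's types and $a_{t'}$ is the position taken by $t'$. For either bidder, a best response is a position $a$ that maximizes $U_t((-\infty,a])$. Raising the position from $a$ to $a^*$ gains $U_t((a,a^*])$.

When the opponent bids on the grid, the \emph{least best response} is the smallest position among the best responses that are admissible and on the grid. An opposing type with a constant score acts as a barrier.

\begin{lemma}\label{lem:barrier}
Suppose that the opponent bids on the grid, and that one of their types always takes position $-h$. If the least best response of $t$ is $a>h$, then $U_t([h,a])>0$.
\end{lemma}

\subsection{The Cells}

There are $35$ \emph{cells} $c=(k,q)\in\{1,\dots,5\}\times\{1,\dots,7\}$. For $y\in\mathbb{R}^{35}$, we define $\bar y\in\mathbb{R}^7$ by $\bar y_q:=\sum_k y_{(k,q)}$.

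Each bidder \emph{owns} $43$ base states: $\up$, $\lure$, $g_0,\dots,g_5$, and $e_c$ for each cell $c$. The opponent's base states are \emph{foreign}. An \emph{ordinary} state is a base state together with a label $\ell\in\{0,1\}^7$. There are also three \emph{special} states $\alpha,\beta,\omega$, so $d=86\cdot2^7+3=11{,}011$. We use the constants
\[
G:=10^4,\quad T:=10^5,\quad M:=10^{11},\quad \Gamma:=4G+5,
\]
\[
\kappa_0:=2G+G(T+1)+100T,\qquad \kappa:=\kappa_0+M(T+1),
\]
and the increasing function $\psi(h):=h+Gh^++(h-2)^+$, where $h^+:=\max\{h,0\}$. Note that $\Gamma/5<\psi(2)<\Gamma<\psi(4)$ and $\kappa_0/\kappa\le2\cdot10^{-7}$.

In cell $c=(k,q)$, each bidder has six types, with the following \emph{local} scores.
\begin{itemize}
\item The \emph{barrier} $\ty B$ has weight $M$ and constant score $T$. The barrier $\ty B'$ has weight $1$ and constant score $4-T$.

\item The \emph{dial} $\ty D$ has weight $1$. Its score is $2\ell_q-T$ in the foreign states $g_k$ and $\lure$. It is $2-T$ in the foreign states $g_{k'}$ with $k'\ne k$, and $-T$ everywhere else.

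\item The \emph{reader} $\ty R$ has weight $G$. Among own states, its score is $1$ in $\up$, $-T-\kappa/M$ in $e_c,g_1,\dots,g_5$, $-T-(\kappa-\pi_q)/M$ in $g_0$, and $-T$ in the rest. Among foreign states, it is $2\ell_q-2$ in $\up$ and $4-T$ in the rest.

\item The \emph{writer} $\ty W$ has weight $G$. Its score is $-2$ in the own state $\lure$ and in all foreign states. In the remaining own states it is $T-4+h$, where
\[
h=4\text{ in }g_k,\quad h=-\Gamma\text{ in }\up,\quad \psi(h)=\Gamma\text{ in }g_{k'}\ (k'\ne k),\quad \psi(h)=\tfrac{\Gamma}{5}P_k(q,q')\text{ in }e_{(k',q')}.
\]

\item The \emph{sensor} $\ty S$ has weight $100$. Among own states, its score is $T$ in $\lure$, $T-3$ in $g_k$, and $T-2$ in the rest. It is $-2$ in all foreign states.
\end{itemize}
In the special states, $(\ty R,\ty W,\ty S)$ have scores $(-T,T-4,T-2)$ for bidder $1$ and $(-T-1,-2,-2)$ for bidder $2$.

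Number the cells $1,\dots,35$. In cell number $j$, the actual score is the local score plus $8Tj$ for bidder $1$, and minus $8Tj$ for bidder $2$. The shifts cancel in~\eqref{eq:gain}, so we use local coordinates whenever we discuss a single cell. Local scores lie in $(-4T,4T)$. Hence, whether two types from different cells meet does not depend on their admissible positions. This separation in price is what lets us work with independent bidders. All the actual scores of cell types lie in $(-L,L)$, where $L:=300T$.

Intuitively, the sensors' positions store a vector. The readers compare the opponent's vector with the posterior probabilities of the states $e_c$. The writers apply the matrices $P_k$ to these probabilities and compare the result with the opponent's dials. The dials, in turn, keep the sensors from moving higher.

\subsection{The Amplifier}\label{sec:amplifier}

The remaining types turn a small change in bidder $1$'s average bid into a large change in revenue. Let $\Phi$ be the weighted sum of the actual positions of bidder $1$'s cell types. Let $\Phi_0$ be its value when, in every cell, the barriers are at their scores and $(\ty D,\ty R,\ty W,\ty S)$ are at local positions $(2-T,1,T,T-1)$. Let $\Omega$ be $2$ plus the total weight of bidder $1$'s cell types. Define $s$ and $\tau$ by
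\[
\Omega s=3L\Omega+6L+\Phi_0+20\Omega^2L+1,\qquad \tau:=\frac1{10\,\Omega s}.
\]
Since $|\Phi_0|\le L\Omega$, we have $s\ge20L\Omega$. We add the following types.

\begin{center}
\begin{tabular}{cccl}
\toprule
Bidder & Type & Weight & Score\\
\midrule
1 & $\ty E$ & $1$ & $3L$\\
1 & $\ty E'$ & $1$ & $3L-2\tau^3$\\
1 & $\ty H$ & $20\Omega^2$ & $-4L$ in $\beta$; \ $-2L$ otherwise\\
1 & $\ty F$ & $\tau^2$ & that of valuation $1$ in $\omega$; \ $3L-\tau^3$ otherwise\\
2 & $\ty X$ & $1/(T+1)$ & $3L$ in $\alpha$; \ $-s/\tau$ in $\beta$; \ $-N$ otherwise\\
2 & $\ty C$ & $1$ & $-3L-\tau(1-\tau)$ in $\alpha$; \ $-3L+1$ in $\beta$; \ $-4L$ otherwise\\
2 & $\ty Z$ & $1$ & that of valuation $\frac12$ in $\omega$; \ that of valuation $1$ otherwise\\
\bottomrule
\end{tabular}
\end{center}

Here $N:=s/\tau+12\kappa L\Omega'$, where $\Omega'$ is the total weight of all the types of both bidders. None of $s,\tau,\Omega',N$ depends on the automaton or on $\varepsilon$. All valuations lie in $[0,2p]$, except those of $\ty Z$ and that of $\ty F$ in $\omega$. Among the new types, only $\ty X$ can take a position in $[-L,L]$ and affect the incentives inside a cell.

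Finally, let $\zeta:=\tau^3\Delta/(2(T+1)\Omega')$. The prior has $\mu_\alpha=\frac12$, $\mu_\beta=\frac\tau2$, and $\mu_\omega=p\zeta$. The remaining probability is spread evenly over the ordinary states.

\section{RV Setting: Bounding the Optimal Revenue}\label{sec:analysis}

\subsection{When No Word Is Accepted}

Fix an arbitrary scheme. A \emph{plan} of a bidder assigns a grid position to each of their types. In a plan, a reader is \emph{active} if its local position exceeds $-T$, and a writer is active if its local position exceeds $T-4$. The types $\ty X$ and $\ty C$ are active if their positions exceed $-3L$. The \emph{output} of a plan is the vector $Y\in\mathbb{R}^{35}$ given by
\begin{equation}\label{eq:output}
Y_c:=G(1+a_{\ty R})^++G(1+a_{\ty W})^++100(1+a_{\ty S})^+-\kappa_0+\chi .
\end{equation}
The positions are the local ones in cell $c$. We set $\chi=1$ if the plan belongs to bidder $2$ and $\ty X$ is active, and $\chi=0$ otherwise.

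\begin{definition}[Safe plan]
A plan is \emph{safe} if:
\begin{itemize}
\item[(i)] every type's position lies between its smallest and its largest score;
\item[(ii)] $\bar Y\in\K$; and
\item[(iii)] for bidder $2$, if $\ty X$ is active, then neither $\ty C$ nor any reader is active.
\end{itemize}
\end{definition}

The next lemma is the core of the reduction.

\begin{lemma}\label{lem:safe}
Suppose that no word is accepted and that the opponent randomizes over safe plans at every signal. Then, at every signal, the plan of least best responses is safe.
\end{lemma}

Intuitively, an inactive reader or writer lowers the output so much that it falls in $\K$. If they are all active, Lemma~\ref{lem:barrier} yields inequalities that bound the $k$-th block of the output by a positive multiple of $P_ky$, for a single vector $y\in\K$. The scheme can scale these vectors and mix them, but neither operation leaves the cone. By applying Nash's theorem to the game restricted to safe plans, we obtain:

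\begin{lemma}\label{lem:no}
If no word is accepted, then every scheme has an equilibrium that is supported on its grid and has revenue at most $\varepsilon$.
\end{lemma}

\subsection{When Some Word Is Accepted}

The bounds behind Lemma~\ref{lem:safe} can be attained up to an arbitrarily small error. For parameters $\rho_0\in[0,\frac1{10}]$ and $\rho_1,\dots,\rho_5\in(0,\frac1{10}]$, one level of beliefs implements the map
\[
F_\rho(y)_{(k,q)}:=\frac{20\Gamma}{\kappa\rho_k}\Big(P_k(\bar y+5\rho_0\pi)\Big)_q .
\]
The mechanism selects the letter $k$ by making $\rho_k$ small.

\begin{lemma}\label{lem:sequence}
Suppose that some word is accepted, and let $y^0:=-\kappa_0\one$. There are an odd number $J$, parameters $\rho^1,\dots,\rho^J$, and vectors $y^1,\dots,y^J\in(-100,100)^{35}$ such that $y^j<F_{\rho^j}(y^{j-1})$ in every coordinate, for every $j$, and $\sum_cy^J_c>300$.
\end{lemma}

We realize this sequence by a chain of signals $x_1,\dots,x_J$ that alternate between the bidders and become rapidly less likely. At $x_j$, the bids already forced at $x_{j-1}$ force an output of about $y^j$ or more. The last output triggers the amplifier, which gives:

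\begin{lemma}\label{lem:yes}
If some word is accepted, then some scheme has $\textsc{Rev}(\phi)\ge c_0:=\big(\tau/(2\Omega')\big)^2$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem[Bacchiocchi et~al.(2022)]{BCMRG}
F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, G.~Romano, and N.~Gatti. Public signaling in Bayesian ad auctions. In \emph{IJCAI}, 2022.

\bibitem[Badanidiyuru et~al.(2018)]{BBX}
A.~Badanidiyuru, K.~Bhawalkar, and H.~Xu. Targeting and signaling in ad auctions. In \emph{SODA}, 2018.

\bibitem[Bergemann and Morris(2016)]{BM}
D.~Bergemann and S.~Morris. Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics}, 2016.

\bibitem[Bro Miltersen and Sheffet(2012)]{MS}
P.~Bro Miltersen and O.~Sheffet. Send mixed signals: Earn more, work less. In \emph{EC}, 2012.

\bibitem[Cheng et~al.(2015)]{CCDEHT}
Y.~Cheng, H.~Y. Cheung, S.~Dughmi, E.~Emamjomeh-Zadeh, L.~Han, and S.-H. Teng. Mixture selection, mechanism design, and signaling. In \emph{FOCS}, 2015.

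\bibitem[Emek et~al.(2014)]{EFGPT}
Y.~Emek, M.~Feldman, I.~Gamzu, R.~Paes Leme, and M.~Tennenholtz. Signaling schemes for revenue maximization. \emph{ACM Transactions on Economics and Computation}, 2014.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 2011.

\bibitem[Liu et~al.(2026)]{LTWZ}
B.~Liu, W.~Tang, Z.~Wang, and S.~Zhang. Private private information in second-price auction. arXiv:2604.24530, 2026.

\bibitem[Madani et~al.(2003)]{MHC}
O.~Madani, S.~Hanks, and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artificial Intelligence}, 2003.

\bibitem[Mathevet et~al.(2020)]{MPT}
L.~Mathevet, J.~Perego, and I.~Taneva. On information design in games. \emph{Journal of Political Economy}, 2020.

\bibitem[Morris et~al.(2024)]{MOT}
S.~Morris, D.~Oyama, and S.~Takahashi. Implementation via information design in binary-action supermodular games. \emph{Econometrica}, 2024.

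\bibitem[Nasu and Honda(1969)]{NH}
M.~Nasu and N.~Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. \emph{Information and Control}, 1969.

\bibitem[Rote(2025)]{Rote}
G.~Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. In \emph{MFCS}, 2025. Full version: arXiv:2412.05198.

\bibitem[Rubinstein(1989)]{Rub}
A.~Rubinstein. The electronic mail game: Strategic behavior under ``almost common knowledge''. \emph{American Economic Review}, 1989.

\bibitem[Tarski(1951)]{Tar}
A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem[Voorneveld(2004)]{Voo}
M.~Voorneveld. Preparation. \emph{Games and Economic Behavior}, 2004.

\bibitem[Xu(2020)]{Xu}
H.~Xu. On the tractability of public persuasion with no externalities. In \emph{SODA}, 2020.

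\end{thebibliography}

\clearpage
\appendix
\begin{center}
\LARGE\textbf{Supplementary Material}
\end{center}

\begin{proof}[\bf Proof of Lemma~\ref{lem:grid}]
Fix a type $v$ and a signal $x$, and let $\bar v(x'):=\E[v(\theta)\mid x,x']$. Given the two signals, the opponent's bid is independent of the state. So winning at price $b'$ against signal $x'$ is worth $\bar v(x')-b'$.

Lowering a bid to the upper end of~\eqref{eq:interval} only gives up wins of nonpositive worth. Raising a bid to the lower end only adds wins of nonnegative worth. In both cases the change is strictly profitable against an opposing bid in between. Hence inadmissible bids are weakly dominated.

Conversely, compare an admissible bid $b$ with any other, possibly mixed, bid. Suppose that the latter exceeds some $b'>b$ with positive probability. Let the opponent bid $b'$ at one signal with $\bar v(x')\le b$, and $\bar v(x')$ at every other signal $x'$. Then $b$ is strictly better. Otherwise, the other bid falls below some $b'<b$ with positive probability, and the same argument applies with a signal that has $\bar v(x')\ge b$.

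Now let the opponent bid on the grid. Rounding a bid down to the grid for bidder $1$, or up to the grid for bidder $2$, does not change the opposing bids that it beats. It also preserves admissibility. So the best admissible grid bid is optimal among all bids. A Nash equilibrium of the finite game with admissible grid bids is therefore an equilibrium.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The instance of Section~\ref{sec:construction} is rational and computable. Bidder $1$ has $6\cdot35+4$ types and bidder $2$ has $6\cdot35+3$. Distinct types of a bidder have distinct valuation vectors. Points (i) and (ii) follow from Lemmas~\ref{lem:yes} and~\ref{lem:no}, respectively.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:approx}]
Take $\varepsilon<\min\{rc_0,c_0/2\}$. An approximation of $OPT$ would decide whether the automaton accepts a word.

Suppose that a computable bound on the number of signals exists. Consider the statement that some scheme within this bound has revenue greater than $\varepsilon$ in every equilibrium supported on its grid. It is true if a word is accepted, and it is false otherwise by Lemma~\ref{lem:no}. The grid has boundedly many points, each a semialgebraic function of the scheme. By Lemma~\ref{lem:grid}, only deviations to the grid need to be checked. The statement is thus a first-order sentence over the reals, and it is decidable \citep{Tar}, a contradiction. Finally, an algorithm that outputs an approximately optimal scheme would provide such a bound.
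\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:slots}]
Add $m-1$ bidders with constant valuation $1$, who come first in the tie-breaking order, and $n-m-1$ bidders with valuation $0$, who come last. They all bid truthfully. The two original bidders play a second-price auction for the remaining slot, and the revenue is $m\min\{b_1,b_2\}$. The scheme of Lemma~\ref{lem:yes} still works if the new bidders are told nothing. Lemma~\ref{lem:no} still applies, since signals sent to the new bidders can only enlarge the intervals~\eqref{eq:interval}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:barrier}]
Suppose that some position below $h$ is admissible. Then so is the largest grid position $h^-<h$. Since $a$ is the least best response, $0<U_t((h^-,a])=U_t([h,a])$.

Otherwise, $\E[\sigma_t(\theta)\mid x,x']\ge h$ for every $x'$. The inequality is strict for some $x'$, because $a$ is admissible. So every opposing type adds a nonnegative amount to $U_t([h,h])$, and the one that is always at $-h$ adds a positive amount. Moreover, $U_t((h,a])\ge0$ by the optimality of $a$.
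\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:safe}]
Fix a signal $x$, and let $\xi$ be its posterior. Probabilities and expectations are conditional on $x$. Names of base states refer to own states, and $\xi_{\rm for}$ is the total probability of the foreign states. Let $Y'$ be the output of the opponent's random plan. The \emph{contribution} in a state is the sum inside the expectation in~\eqref{eq:gain}. Safety condition (i) follows from admissibility. For each cell $c$, let
\[
\nu_c:=\kappa\Big(\xi(e_c)+\sum_{k'=0}^5\xi(g_{k'})-\xi(\up)\Big).
\]

\emph{Step 1: readers.}
Let the reader of $c=(k,q)$ be active, at position $a\le1$. Lemma~\ref{lem:barrier} gives $U_{\ty R}([-T,a])>0$. The opposing types counted here have positions in $[-1,T]$. They are $\ty B$ and possibly $\ty R$, $\ty W$, $\ty S$, and an active $\ty X$.

In $\up$, the contribution is at most $M(T+1)+\kappa_0+Y'_c=\kappa+Y'_c$, where $\chi$ accounts for $\ty X$. In the other own states and in the special states, the score $\sigma$ is at most $-T$. There all the terms are nonpositive, and that of $\ty B$ is $M(\sigma+T)$. In any state, the contribution is at most $(T+1)(M+2G+101)\le2\kappa$. Therefore
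\begin{equation}\label{eq:reader}
\nu_c<\E[\one_{\up}Y'_c]+\pi_q\,\xi(g_0)+2\kappa\,\xi_{\rm for}.
\end{equation}
Let $\xi_{\rm ord}$ be the total probability of the ordinary states. For bidder $2$, the contribution in $\alpha$ is at most $-M$, so we also have
\begin{equation}\label{eq:exclusion}
\xi(\alpha)<2\kappa\,\xi_{\rm ord}.
\end{equation}

\emph{Step 2: writers.}
Write the position of the opponent's dial in cell $c=(k,q)$ as $1-T-\delta_c$, where $\delta_c\in[-1,1]$ is random. Let the writer of $c$ be active, at position $a\le T$. Then $U_{\ty W}([T-4,a])>0$. The opposing types counted here have positions in $[-T,4-T]$. They are $\ty B'$ and possibly $\ty D$, $\ty R$, and an active $\ty X$.

Consider a state with score $T-4+h$, so that $h\le4$. The term of $\ty B'$ is $h$, and that of $\ty D$ is at most $(h-3-\delta_c)^+$. The terms of $\ty R$ and $\ty X$ add up to at most $Gh^+$. Indeed, each is at most $Gh^+$, and if $\ty X$ is active, then $\ty R$ is inactive and has a nonpositive term. So the contribution is at most $\psi(h)$, and in $g_k$ it is at most $\Gamma-\delta_c$. By the definition of the writer's scores, and since the rows of $P_k$ sum to one,
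\begin{equation}\label{eq:writer}
\E[\one_{g_k}\delta_c]<\frac{\Gamma}{5\kappa}\sum_{(k',q')}P_k(q,q')\,\nu_{(k',q')}-(T-2)\big(\xi(\lure)+\xi_{\rm for}\big).
\end{equation}

\emph{Step 3: sensors.}
Let the sensor of $c=(k,q)$ be at position $a$, and let $z_c:=(1+a)^+-T\le1$. We claim that
\begin{equation}\label{eq:sensor}
z_c\,\xi(g_k)\le\E[\one_{g_k}\delta_c]+4(G+2)\,\xi(\lure).
\end{equation}
This is clear if $z_c\le-1$. Otherwise $a=T-1+z_c>T-2$. Comparing $a$ with a position slightly below $T-2$ gives $U_{\ty S}([T-2,a])\ge0$.

Only $\ty D$, $\ty R$, and $\ty X$ can be counted here. In $\lure$, the contribution is at most $2(G+2)$. In all other states, every term is nonpositive. In $g_k$, the dial is counted whenever $\delta_c\le z_c$, and its term is then at most $-1$. Hence $\Pr[g_k\text{ and }\delta_c\le z_c]\le2(G+2)\,\xi(\lure)$. Since $\delta_c\ge z_c-2\cdot\one\{\delta_c\le z_c\}$, the claim follows.

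\emph{Step 4: safety condition (iii).}
Let $x$ belong to bidder $2$, and let $\ty X$ be active, at position $a$. Then $U_{\ty X}([-3L,a])>0$. All the types counted have positions at most $3L$, and $\ty E$ is among them. The contribution is at most $6L\Omega'$ in $\alpha$, and every term is negative in the other states. In ordinary states, the contribution is at most $3L-N\le-12\kappa L\Omega'$. Thus $\xi(\alpha)>2\kappa\,\xi_{\rm ord}$, and no reader is active by~\eqref{eq:exclusion}.

Suppose that $\ty C$ is active too. Let $u:=\xi(\alpha)>0$, $u':=\xi(\beta)$, and $\bar h:=\E[\sigma_{\ty C}+3L]\le u'-\tau(1-\tau)u$. Apply Lemma~\ref{lem:barrier} to $\ty C$. The type $\ty E$ adds $\bar h$ to the positive quantity in the lemma, $\ty E'$ adds at most $\bar h^+$, and $\ty F$ adds at most $\tau^2u'$. No other type is counted. Hence $\bar h>-\tau^2u'$, which implies $u'\ge\tau(1-2\tau)u$.

If $a<2L$, then $\ty X$ does not meet $\ty H$. Since $s\ge20L\Omega$,
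\[
U_{\ty X}([-3L,a])\le6L(\Omega+1)u-(s/\tau-3L)u'\le u\big(6L(\Omega+1)-(1-2\tau)(s-3L\tau)\big)<0.
\]
If $a\ge2L$, then $\ty X$ meets $\ty E$, $\ty E'$, and all the cell types, which have total weight $\Omega$. By~\eqref{eq:output}, a safe plan of bidder $1$ has $\Phi\le\Phi_0+\sum_cY'_c\le\Phi_0$, because $\frac17\one^\top\in\mathcal H$. So the contribution in $\alpha$ is at most
\[
3L\Omega+6L+\Phi_0+20\Omega^2L+6L\tau^2=\Omega s-1+6L\tau^2 .
\]
The contribution in $\beta$ is at most $-\Omega(s/\tau-3L)$. Therefore
\[
U_{\ty X}([-3L,a])\le u\big(-1+6L\tau^2+2\tau\Omega s+3L\tau\Omega\big)<0 .
\]
Both cases are contradictory, so $\ty C$ is inactive.

\emph{Step 5: safety condition (ii).}
Every $Y_c$ is at most $101$. If the reader or the writer of some cell is inactive, that cell has $Y_c\le101-2G$. Then $h\bar Y\le505-2G/14<0$ for all $h\in\mathcal H$, as required.

Otherwise, all the readers and writers are active. Then $\chi=0$ by Step~4, so $Y_c\le100z_c$. Let
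\[
y:=\E[\one_{\up}\bar Y']+5\,\xi(g_0)\,\pi .
\]
This vector lies in $\K$, since the opponent's plans are safe and $\pi\in\K$. We combine~\eqref{eq:reader}, \eqref{eq:writer}, and~\eqref{eq:sensor}, using $T-2\ge\max\{2\Gamma,4(G+2)\}$, and get
\[
z_{(k,q)}\,\xi(g_k)<\frac{\Gamma}{5\kappa}(P_ky)_q\qquad\text{for all }k,q .
\]
The vector $P_ky$ lies in $\K$, so its entries are not all positive. Hence $\xi(g_k)>0$, and $(z_{(k,q)})_q$ is dominated by a positive multiple of $P_ky$. Summing over $k$ gives $\bar Y\in\K$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:no}]
Consider the finite game with one player for each signal $x$. This player chooses a safe plan that is admissible at $x$, and receives $\sum_tU_t((-\infty,a_t])$. The plan that puts every type at its smallest score is safe. Applying Lemma~\ref{lem:safe} against it shows that every player has at least one strategy.

Take a mixed Nash equilibrium of this game. By Lemma~\ref{lem:safe}, the plan of least best responses is available to each player. By Lemma~\ref{lem:grid}, it maximizes every summand over all bids. So every plan in the support does the same. Letting each type bid according to its marginal gives an equilibrium of the auction that is supported on the grid.

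Suppose that $\ty F$ bids at least $2p$ with positive probability at a signal with posterior $\xi$. Such a bid has position $a\ge N$, and optimality gives $U_{\ty F}((3L-\tau^3,a])\ge0$. In $\omega$, the contribution is at most $\Omega'/\Delta$. In every other state, all the terms are nonpositive. Moreover, by safety condition (iii), one of $\ty X$ and $\ty C$ has its position in $[-N,-3L]$, and its term is at most $-\tau^3/(T+1)$. Thus
\[
\xi(\omega)\,\Omega'/\Delta\ge(1-\xi(\omega))\,\tau^3/(T+1),
\]
which implies $\xi(\omega)\ge\zeta$. By Markov's inequality, such signals have total probability at most $\mu_\omega/\zeta=p$. All the other bids of bidder $1$ are at most $2p$. The revenue is at most $\E[b_1]\le3p=\varepsilon$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sequence}]
Let $k_1\dots k_r$ be accepted, so that $r\ge1$. We first start from the vector $0$ and make one step $y\mapsto F_\rho(y)$ for each of the letters $k_r,\dots,k_1$, in this order. In the step for letter $k$, we take $\rho_k=\delta$ and $\rho_{k'}=\frac1{10}$ for the other $k'\ge1$. We take $\rho_0=\delta'>0$ in the first step and $\rho_0=0$ afterwards. For the resulting vector $y$, the vector $\bar y$ is a positive multiple of $Q_{k_1}\cdots Q_{k_r}\pi$, where $Q_k:=P_k+10\delta\sum_{k'\ne k}P_{k'}$. Fix $\delta>0$ so small that $\hat\iota\bar y>0$. All the vectors obtained so far are proportional to $\delta'$.

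Make one more step, with $\rho_0=0$, $\rho_1=\dots=\rho_4=\frac1{10}$, and $\rho_5=20\Gamma\,\hat\iota\bar y/(50\kappa)$. The seven coordinates $(5,q)$ become $50$, and the others are $O(\delta')$. For small $\delta'$, we have $\rho_5\le\frac1{10}$, all the vectors lie in $(-100,100)^{35}$, and the final sum exceeds $300$. Fix these parameters. By continuity, they also work for every starting vector close enough to $0$.

A step with $\rho=(0,\frac1{10},\dots,\frac1{10})$ multiplies the maximum norm by at most $1000\Gamma/\kappa<\frac12$. It maps $y^0$ to a vector of norm at most $1000\Gamma\kappa_0/\kappa<100$. Repeating this step brings $y^0$ close enough to $0$, and we can choose the number of repetitions so that $J$ is odd. Finally, subtract a small positive constant from all the coordinates after each step. By continuity, the other properties are preserved.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:yes}]
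Fix a sequence as in Lemma~\ref{lem:sequence}. We use a parameter $\eta>0$, and $O(\cdot)$ refers to $\eta\to0$ with everything else fixed.

\emph{Step 1: the scheme.}
There are signals $x_0,\dots,x_{J+1}$, where $x_j$ belongs to bidder $1$ for odd $j$ and to bidder $2$ for even $j$. Fix $j\in\{1,\dots,J\}$ and write $\rho=\rho^j$. Since $y^j<F_\rho(y^{j-1})$, we can choose numbers $\nu_c$ slightly below $y^{j-1}_c+\pi_q\rho_0$ such that, for every $c=(k,q)$,
\begin{equation}\label{eq:slack}
\frac{\Gamma}{5\kappa}\sum_{(k',q')}P_k(q,q')\,\nu_{(k',q')}>\frac{\rho_k\,y^j_c}{100}.
\end{equation}
Let $h_c:=T-1+y^j_c/100\in(T-2,T)$.

\emph{Stage} $j$ consists of the events in the table below. In each of them, the owner of $x_j$ receives $x_j$, and the base state is one of their own. Probabilities are in units of $\eta^{5j}$. In row 1, the opponent receives $x_{j-1}$. In every other event, the opponent receives a \emph{fresh} signal that is used nowhere else. At a fresh signal, the only admissible position of a type is its mean score. We draw the label bits independently, with means that put the opponent's types at the stated positions.

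\begin{center}
\begin{tabular}{clll}
\toprule
Row & Base state & Probability & Label\\
\midrule
1 & $\up$ & $1$ & $\ell=0$\\
2 & $e_c$, for each $c$ & $1-\sum_{k=0}^5\rho_k+\nu_c/\kappa$ & $\ell=0$\\
3 & $g_k$, for $0\le k\le5$ & $\rho_k$ & if $k\ge1$, dial $(k,q)$ at $-h_{(k,q)}-\eta$\\
4 & $\up$ & $\eta^2$ & every reader at $\eta-1$\\
5 & $g_k$, for $1\le k\le5$ & $\eta^2$ & dial $(k,q)$ at $\eta-T$\\
6 & $\lure$, once for each $1\le k\le5$ & $\eta^4$ & dial $(k,q)$ at $-h_{(k,q)}$\\
\bottomrule
\end{tabular}
\end{center}

The probabilities in row 2 are positive, since $\sum_k\rho_k\le0.6$ and $\kappa_0/\kappa\le2\cdot10^{-7}$. In state $\alpha$, the signals are $x_J$ and $x_{J+1}$. In $\beta$, bidder $1$ receives a fresh signal and bidder $2$ receives $x_{J+1}$. In $\omega$, bidder $1$ receives $x_J$ and bidder $2$ receives a fresh signal.

The stages have total probability $O(\eta^5)$, so they fit within the prior. With the remaining probability, the state is announced to both bidders. Fix any equilibrium of this scheme.

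\emph{Step 2: $\ty X$ stays out of the cells.}
At every signal other than $x_{J+1}$, the position of $\ty X$ is $-N$. At $x_{J+1}$, the states $\alpha$ and $\beta$ have probabilities $u:=1/(1+\tau)$ and $\tau u$. A position $a\in[-3L,2L)$ meets $\ty E$ but not $\ty H$, so
\[
U_{\ty X}((-4L,a])\le u\big(7L(\Omega+1)-s+3L\tau\big)<0 .
\]
Hence $\ty X$ never takes such a position. The incentives of a cell type therefore depend only on the opponent's types in the same cell.

\emph{Step 3: the chain.}
We prove by induction on $j=1,\dots,J$ that at $x_j$, in every cell $c=(k,q)$, almost surely
\begin{equation}\label{eq:targets}
a_{\ty R}\ge1-\eta,\qquad a_{\ty W}\ge T-\eta,\qquad a_{\ty S}\ge h_c .
\end{equation}
For each of the three types, we show that raising any lower admissible position $a$ to the target in~\eqref{eq:targets} has a positive gain. We measure gains with the unnormalized probabilities in the table.

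We first dispose of the events outside stage $j$ in which $x_j$ is sent. For $j<J$, the only one is row 1 of stage $j+1$, which changes gains by $O(\eta^5)$. For $j=J$, they are $\alpha$ and $\omega$, where the opponent's $(\ty D,\ty R,\ty W,\ty S)$ are at $(-T,-T-1,-2,-2)$. There the reader can newly meet only $\ty B$, with term $0$. The writer and the sensor have scores at least $T-4$, and they newly meet only positions that are at least $4-T$. So these two events add a nonnegative amount to each gain.

We also record where the opponent's types are during stage $j$. Their $\ty W$ and $\ty S$ are at $-2$ in rows 2--6, and at $-2$ or higher in row 1. Their $\ty R$ is at $4-T$ in rows 2, 3, 5, and 6. It is at $-2$ or higher in rows 1 and 4; for row 1 this follows from the induction hypothesis if $j>1$, and from $\ell=0$ if $j=1$. Their $\ty D$ is at $-T$ in rows 1, 2, and 4, where none of the targets meets it.

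\emph{The reader.} In rows 1 and 4, its score is $1$, so every newly met type has a nonnegative term. In row 4, the opposing reader is newly met and adds $G\eta^3$. In the other rows, only $\ty B$ can be newly met. If $a\ge-T$, then $\ty B$ was met already, and the gain is at least $G\eta^3-O(\eta^5)>0$.

If $a<-T$, then row 1 adds at least $\kappa+y^{j-1}_c-2G\eta$. For $j>1$ this is the induction hypothesis, and for $j=1$ the term of $\ty B$ alone equals $\kappa+y^0_c$. Adding the terms of $\ty B$ in the other rows, the gain is at least
\[
y^{j-1}_c+\pi_q\rho_0-\nu_c-O(\eta)>0 .
\]

\emph{The writer.} Row 6 changes the gain by $O(\eta^4)$. In rows 1--5, its score is at least $2$, so the types at $-2$ or higher have nonnegative terms. The dial's term is nonnegative too. Indeed, in $g_k$ the score is $T$, and in $g_{k'}$ with $k'\ne k$ the score exceeds $T-2$ while the dial is at $2-T$. In row 5, the dial is newly met in $g_k$ and adds $\eta^3$. If $a\ge T-4$, then the types at $4-T$ were met already, and the gain is at least $\eta^3-O(\eta^4)>0$.

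If $a<T-4$, then all the types with positions in $[\eta-T,4-T]$ are newly met. In an event of rows 1--3 with score $T-4+h$, they contribute exactly $\psi(h)$, except in $g_k$, where they contribute $\Gamma-y^j_c/100-\eta$. So the gain is at least
\[
\frac{\Gamma}{5\kappa}\sum_{(k',q')}P_k(q,q')\,\nu_{(k',q')}-\frac{\rho_k\,y^j_c}{100}-O(\eta),
\]
which is positive by~\eqref{eq:slack}.

\emph{The sensor.} Its score is at least $T-3$ throughout the stage, so the types at $4-T$ or higher have nonnegative terms. It remains to consider the dial. In $g_k$, position $h_c$ does not meet it. In $g_{k'}$ with $k'\ne k$, its term is $0$. In row 6, its term is nonnegative, and in the $k$-th event of that row it is newly met and adds $(T-h_c)\eta^4$. The gain is at least $(T-h_c)\eta^4-O(\eta^5)>0$.

This proves~\eqref{eq:targets} for all sufficiently small $\eta$, uniformly over the equilibria.

\emph{Step 4: the amplifier.}
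At $x_J$, bidder $1$'s dials are at $-T$ and $\ty H$ is at $-2L$. By~\eqref{eq:targets},
\[
\Phi\ge\Phi_0+\sum_cy^J_c-70-O(\eta)\ge\Phi_0+2 .
\]
Let $\ty X$ raise a position $a<-3L$ to $2L$ at $x_{J+1}$. It newly meets $\ty E$, $\ty E'$, and all the cell types. It meets $\ty H$ in $\alpha$ but not in $\beta$. The contribution in $\alpha$ is at least $3L\Omega+6L-2\tau^3+\Phi+20\Omega^2L\ge\Omega s+1-2\tau^3$. The contribution in $\beta$ is at least $-\Omega(s/\tau+L)-\tau s$, where the last term accounts for $\ty F$. The gain is thus at least $u(1-2\tau^3-\tau L\Omega-\tau^2s)>0$. Together with Step~2, this shows that $\ty X$ is at $2L$ or higher.

At $x_{J+1}$, we have $\E[\sigma_{\ty C}+3L]=\tau^2u$. Let $\ty C$ raise a lower position to $-3L+2\tau^3$. It newly meets $\ty E'$, which adds $\tau^2u-2\tau^3$. The type $\ty E$ adds a nonnegative amount, and $\ty F$ adds at least $-2\tau^3$. The gain is positive, so $\ty C$ is at $-3L+2\tau^3$ or higher.

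Finally, consider $\ty F$ at $x_J$. Its admissible positions are at least $3L-\tau^3$. In $\alpha$, it therefore already beats every opposing type except $\ty Z$, which bids $1$. So raising a lower bid to $\frac12$ changes nothing in $\alpha$. In $\omega$, its valuation is $1$ and it newly beats $\ty Z$ at price $\frac12$. This gain does not depend on $\eta$, while the events of stage $J$ have probability $O(\eta^5)$. Hence $\ty F$ bids at least $\frac12$ at $x_J$.

The state is $\alpha$ and the types are $\ty F$ and $\ty Z$ with probability at least $\tau^2/(2\Omega'^2)$. In that event, both bids are at least $\frac12$. So every equilibrium has revenue at least $c_0$.
\end{proof}

\end{document}
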